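\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\begin{center}
{\Large\bf BCH codes are almost optimal\\[1mm] among cyclic algebraic geometry codes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} Let a $q$-ary cyclic code of length $n$ and rate $R$ lie in an algebraic geometry code on a curve of any genus over any extension of $\F_q$. The cyclic shift need not come from an automorphism of the curve. We prove that the designed distance is $O\big(n(\ln \ell)^3/(R\ell)\big)$, where $\ell=\log_q n$. BCH codes reach $(1-R)n/\lceil\ell\rceil$, so at a fixed rate no curve beats the projective line by more than a factor $O((\ln\ell)^3)$. The same bound holds for error-correcting pairs, for the minimum distance of squares, and for the estimate given by an irreducible curve on a variety of any dimension. In contrast, explicit cyclic codes on products of non-split tori have distance at least $n/\ell^{0.98}$. This distance comes from the shift bound, which we also prove to be sublinear at every positive rate.

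\section*{Introduction}

Koshelev \cite{Koshelev19,Koshelev20} observed that algebraic geometry (AG) codes on non-split tori are often cyclic, and his codes on del Pezzo surfaces turned out to be BCH codes. This raises the question of whether algebraic geometry can produce long cyclic codes that are essentially better than BCH codes. Primitive BCH codes of fixed rate have distance of order $n/\log n$ \cite{Berlekamp}, while AG codes without the cyclicity condition can have linear designed distance \cite{TVN}. Whether any cyclic codes over a fixed field are asymptotically good is a classical open problem \cite[Research Problem 9.2]{MS}.

The closest earlier works \cite{CPT,CCPT} study cyclic AG codes whose shift is induced by an automorphism of the curve. That case leads to cyclic covers, and abelian towers are asymptotically bad by a theorem of Frey, Perret and Stichtenoth \cite{FPS}. For this reason \cite{CPT} asks for other ways to produce cyclic AG codes. There are many candidates, since every linear code comes from some curve \cite{PSW} and one may also pass to subcodes and to subfields. Our main result (Theorem \ref{main}) treats all of them at once: for fixed $q$ and $0<R<1$, the designed distance is $O\big(n(\log\log n)^3/\log n\big)$. BCH codes show that the power of $\log n$ is optimal.

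The proof occupies \S\ref{spectra} and \S\ref{curves}. We first show that, after a random shift, an element of a Frobenius-invariant set retains only a fraction $O(1/\log n)$ of any information about the shift. This uses Chang's inequality \cite{Chang,IMR}. We then show that a large designed distance would allow one to apply this contraction repeatedly at almost no cost, which is impossible. The resampling in the second step is inspired by Croot and Sisask \cite{CS}. It also uses the leave-one-out argument of learning theory \cite{BE} and the monotonicity of submodular minimizers \cite{Topkis}.

In \S\ref{tori} we show that codes on non-split tori exceed the bound for curves, and that the van Lint--Wilson shift bound \cite{vLW} is nevertheless always $o(n)$. Our upper bounds concern designed distances. We do not settle the existence of cyclic codes whose true distance is linear.

\section{Frobenius-invariant spectra and products of codes}\label{spectra}

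Let $K$ be an algebraic closure of $\F_q$ and let $G$ be an abelian group of order $n$ prime to $q$. Consider a nonzero translation-invariant linear code $C\subset\F_q^G$ of rate $R$. For $G=\Z/n$ this is a simple-root cyclic code. We write the group $\Lambda:=\mathrm{Hom}(G,K^*)$ additively and denote by $\chi_a\in K^G$ the character $a\in\Lambda$. The space $C\otimes K$ is spanned by the $\chi_a$ with $a$ in a set $S\subset\Lambda$, the {\it spectrum} of $C$. It satisfies $qS=S$ and $|S|=Rn$. Put
$$
\ell:=\log_q n,\qquad L:=\ln\ell,\qquad \lambda:=\frac{32}{R\ell},\qquad \varepsilon:=\frac{2^{22}L^3}{R\ell}.
$$
We assume that $\ell\geqslant3$. The constants have not been optimized.

\subsection{A contraction inequality}

Relative entropy and mutual information, both with natural logarithms, are denoted by $D(\cdot\|\cdot)$ and $I(\cdot\,;\cdot)$. Complex characters $\gamma_i$ of a finite abelian group are {\it dissociated} if a relation $\prod\gamma_i^{e_i}=1$ with $e_i\in\{0,\pm1\}$ forces all $e_i=0$.

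\begin{lemma}[Chang's inequality, cf.\ \cite{Chang,IMR}]\label{chang}
Let $\mu$ be a probability measure on a finite abelian group, let $u$ be the uniform one, and let the $\gamma_i$ be dissociated. Then $\sum_i|\E_\mu\gamma_i|^2\leqslant2D(\mu\|u)$.
\end{lemma}

\begin{proof}
Choose $\omega_i$ of modulus $1$ such that $z_i:=\omega_i\E_\mu\gamma_i\geqslant0$, and put $F:=\sum z_i\mathrm{Re}(\omega_i\gamma_i)$. By convexity, $e^F\leqslant\prod\big(\cosh z_i+\mathrm{Re}(\omega_i\gamma_i)\sinh z_i\big)$. Dissociativity gives $\E_ue^F\leqslant\prod\cosh z_i\leqslant e^{\sum z_i^2/2}$. Hence
$$
\sum z_i^2=\E_\mu F\leqslant D(\mu\|u)+\ln\E_ue^F\leqslant D(\mu\|u)+\tfrac12\sum z_i^2.\qedhere
$$
\end{proof}

\begin{theorem}\label{contraction}
There are a subgroup $H\subset\Lambda$ of index at most $\sqrt n$ and a non-empty set $S_0\subset S$ with the following properties.
\begin{enumerate}
\item In every coset of $H$ that it meets, $S_0$ has density at least $R/2$.
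\item If $\nu$ and $u$ are the uniform measures on $S_0$ and $H$, then every probability measure $\mu$ on $H$ satisfies
$$
D(\nu*\mu\,\|\,\nu*u)\leqslant\lambda\,D(\mu\|u).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Y$ be the group of complex characters of $\Lambda$, written additively. Let $f$ be the indicator of $S$, with Fourier coefficients normalized so that $\sum_y|\hat f(y)|^2=R$. For a subgroup $X\subset Y$ put $W(X):=\sum_{y\in X}|\hat f(y)|^2$. Choose $X$ maximizing
$$
W(X)-\kappa\ln|X|,\qquad\text{where}\qquad\kappa:=2R/\ln n.
$$
Comparison with the trivial subgroup gives $|X|\leqslant\sqrt n$. Moreover,
\begin{equation}\label{mass}
W(X')-W(X)\leqslant\kappa\ln[X':X]\qquad\text{for all subgroups }X'\supset X.
\end{equation}
Let $H$ be the annihilator of $X$. Its index is $|X|$.

Given $\mu$, let $w(y)$ be the average of $|\hat\mu(q^iy)|^2$ over $i$ modulo the order of $q$ in $(\Z/n)^*$, where $\hat\mu(0)=1$. Both $|\hat f|$ and $X$ are invariant under multiplication by $q$, so
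$$
\Delta:=\E_{\Lambda}\,(f*\mu-f*u)^2=\sum_{y\notin X}|\hat f(y)|^2\,w(y).
$$
Put $X_0:=X$. As long as $X_{s-1}\neq Y$, choose $y_s\notin X_{s-1}$ with the largest value $w_s:=w(y_s)$, and set
$$
X_s:=X_{s-1}+\langle y_s\rangle,\qquad m_s:=[X_s:X_{s-1}].
$$
The sequence $w_s$ is non-increasing. Summation by parts and \eqref{mass} give
$$
\Delta\leqslant\sum_sw_s\big(W(X_s)-W(X_{s-1})\big)\leqslant\kappa\sum_sw_s\ln m_s.
$$

Put $l_s:=\max(1,\lfloor\log_qm_s\rfloor)$. Then $\ln m_s\leqslant2l_s\ln q$ and $1+q+\dots+q^{l_s-1}<m_s$. We claim that the characters $q^jy_s$, for all $s$ and $0\leqslant j<l_s$, are dissociated on $H$. In a non-trivial combination with coefficients $0,\pm1$, take the largest $s$ that occurs. The total coefficient of $y_s$ is a nonzero integer of absolute value less than $m_s$. Hence the combination is not in $X_{s-1}$, and so not in $X$.

The family stays dissociated after multiplication by $q^i$. Averaging Lemma \ref{chang} over $i$, we get $\sum l_sw_s\leqslant2D(\mu\|u)$. Therefore
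$$
\Delta\leqslant4\kappa\ln q\cdot D(\mu\|u)=\frac{8R}{\ell}\,D(\mu\|u).
$$

Finally, $g:=f*u$ is the density of $S$ in the cosets of $H$. Let $\Omega:=\{g\geqslant R/2\}$ and $S_0:=S\cap\Omega$. The density $R_0$ of $S_0$ in $\Lambda$ is at least $R/2$, and the first property holds. The measures $\nu*\mu$ and $\nu*u$ are supported on $\Omega$, where their densities are $(f*\mu)/R_0$ and $g/R_0$. Relative entropy is at most the $\chi^2$-divergence, so
$$
D(\nu*\mu\,\|\,\nu*u)\leqslant\frac1{R_0}\,\E_\Lambda\Big[1_\Omega\,\frac{(f*\mu-g)^2}{g}\Big]\leqslant\frac{4\Delta}{R^2}\leqslant\lambda D(\mu\|u).\qedhere
$$
\end{proof}

For the rest of \S\ref{spectra} we fix such $H$ and $S_0$. Let $a\in S_0$ and $c\in H$ be independent uniform random elements, and put $b:=a+c$. An {\it observation} is a random variable $Z$ with finitely many values such that $a$ is independent of the pair $(c,Z)$.

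\begin{corollary}\label{info}
We have $I(c;b)\leqslant\ln(2/R)$, and $I(Z;b)\leqslant\lambda I(Z;c)$ for every observation $Z$.
\end{corollary}

\begin{proof}
In the notation of the previous proof, $I(c;b)=\E\ln(1/g(a))$. For the second inequality, apply Theorem \ref{contraction} to the conditional law of $c$ given $Z$ and average over $Z$.
\end{proof}

\subsection{Products with a code of large dual distance}

Fix an integer $m\geqslant1$ and put $N:=mn$. We regard $K^G$ as a subspace of $K^N$ by repeating each coordinate $m$ times. For subspaces $A,A'\subset K^N$, let $A\star A'$ be the span of their componentwise products. Thus $A\star C=\sum_{y\in S}\chi_yA$. We write $d(\cdot)$ for the minimum distance, with $d(0):=N+1$.

Fix a subspace $A\subset K^N$, with no symmetry assumed. For $y\in\Lambda$ and a subspace $U\subset K^N$ define
$$
\psi_y(U):=\mathrm{rank}\big(U\to K^N/(\chi_yA)^\perp\big).
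$$
The following properties are immediate:
\begin{gather}
\psi_y(\chi_hU)=\psi_{y+h}(U),\label{shift}\\
0\leqslant\psi_y(U)-\psi_y(U')\leqslant\dim U-\dim U'\qquad\text{for }U'\subset U,\label{lip}\\
\psi_y(U+U')+\psi_y(U\cap U')\leqslant\psi_y(U)+\psi_y(U').\label{sub}
\end{gather}
Consider a function of $U$ which is a multiple of $\dim U$ minus a non-negative combination of the $\psi_y(U)$. It takes finitely many values, and by \eqref{sub} the sum of two maximizers is a maximizer. Hence it has a unique largest maximizer, as in the construction of the Harder--Narasimhan filtration.

\begin{lemma}\label{mixing}
Suppose that $d(A^\perp)>t$ and $m\sqrt n\leqslant t\leqslant N$. Then for all $y$ and $U$ we have
$$
\E_{h\in H}\,\psi_{y+h}(U)\geqslant\frac{t}{2N}\dim U.
$$
\end{lemma}

\begin{proof}
It suffices to treat the largest maximizer $U$ of $\frac t{2N}\dim U-\E_h\psi_{y+h}(U)$. By \eqref{shift}, it is stable under multiplication by $\chi_h$ for $h\in H$.

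Let $M:=[\Lambda:H]$. The common eigenspaces of these operators divide the coordinates into $n/M$ blocks of size $mM$, and $U$ is the direct sum of its parts supported on single blocks. Let $U'$ be the sum of the $\lfloor t/(mM)\rfloor$ parts of largest dimension. Since $t\geqslant mM$, we have $\dim U'\geqslant\frac t{2N}\dim U$. All words of $U'$ have weight at most $t$, so $U'$ meets $(\chi_{y+h}A)^\perp$ trivially. Thus $\psi_{y+h}(U)\geqslant\dim U'$ for every $h$.
\end{proof}

For an observation $Z$ and a real number $s>0$ put
$$
\Phi(Z,s):=\max_{U(\cdot)}\ \E\big[\dim U(Z)-s\,\psi_b(U(Z))\big],
$$
where the maximum is over all maps from the values of $Z$ to subspaces of $K^N$. This quantity is non-increasing in $s$. The next lemma replaces $Z$ by a sample of predictions of $b$ and almost preserves $\Phi$.

\begin{lemma}\label{step}
Let $1/\theta\geqslant2$ be an integer and suppose that $\Phi(Z,s)\geqslant N/\ell$. Put $P:=\lceil sL/\theta\rceil$ and $J:=P/\theta$. Then there is an observation $Z'$ such that
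$$
\Phi\big(Z',(1-\theta)^2s\big)\geqslant(1-\theta)\,\Phi(Z,s),\qquad I(Z';b)\leqslant\lambda J\cdot I(Z;b).
$$
\end{lemma}

\begin{proof}
Using fresh randomness, draw $b_1,\dots,b_J$ independently from the conditional law of $b$ given $Z$. Put $w:=s/J$. For $0\leqslant j\leqslant J$ let $U_j$ be the largest maximizer of
$$
F_j(U):=\dim U-w\sum_{i\leqslant j}\psi_{b_i}(U).
$$
By \eqref{sub} and \eqref{lip},
\begin{align*}
F_{j-1}(U_{j-1}+U_j)-F_{j-1}(U_{j-1})&\geqslant F_{j-1}(U_j)-F_{j-1}(U_{j-1}\cap U_j)\\
&\geqslant F_j(U_j)-F_j(U_{j-1}\cap U_j)\geqslant0.
\end{align*}
Hence $U_{j-1}+U_j$ maximizes $F_{j-1}$, and so $U_j\subset U_{j-1}$.

Put $v_j:=\E\dim U_j$ and $V_j:=\E F_j(U_j)$. Evaluate $F_j$ at an optimal subspace $U(Z)$ from the definition of $\Phi(Z,s)$. Since $jw\leqslant s$, we obtain
$$
N\geqslant v_j\geqslant V_j\geqslant\Phi(Z,s)\geqslant e^{-L}N.
$$
The product of the $P$ ratios $v_j/v_{j-1}$ with $J-P<j\leqslant J$ is therefore at least $e^{-L}$. Fix $j$ in this range whose ratio is at least $e^{-L/P}\geqslant1-\theta/s$. Then
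\begin{equation}\label{slow}
s(v_{j-1}-v_j)\leqslant\theta v_{j-1},\qquad(1-\theta)s\leqslant jw\leqslant s.
\end{equation}

Set $Z':=(b_1,\dots,b_{j-1})$. This is an observation that determines $U_{j-1}$, and the pairs $(Z',b)$ and $(Z',b_j)$ have the same law. The subspace $U_j$ is a symmetric function of the exchangeable variables $b_1,\dots,b_j$, so $V_j=v_j-jw\,\E\psi_{b_j}(U_j)$. By \eqref{lip},
$$
\E\psi_b(U_{j-1})=\E\psi_{b_j}(U_{j-1})\leqslant\frac{v_j-V_j}{jw}+v_{j-1}-v_j.
$$
Put $s':=(1-\theta)jw$, so that $(1-\theta)^2s\leqslant s'\leqslant s$. Using $v_j\leqslant v_{j-1}$ and \eqref{slow}, we get
$$
\Phi(Z',s')\geqslant v_{j-1}-(1-\theta)(v_j-V_j)-s(v_{j-1}-v_j)\geqslant(1-\theta)V_j.
$$
This proves the first inequality.

Given $Z$, the $b_i$ are independent of each other and of $c$. Therefore
$$
I(Z';c)\leqslant I(Z';Z)\leqslant\sum_{i<j}I(b_i;Z)\leqslant J\cdot I(Z;b),
$$
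and the second inequality follows from Corollary \ref{info}.
\end{proof}

\begin{theorem}\label{product}
Let $t$ be an integer. If a subspace $A\subset K^N$ satisfies $d(A^\perp)>t$ and $\dim(A\star C)\leqslant N-t$, then $t\leqslant\varepsilon N$.
\end{theorem}

\begin{proof}
Suppose that $\alpha:=t/N>\varepsilon$. Since $\alpha,R\leqslant1<L$, both $\alpha$ and $R$ exceed $2^{22}/\ell$. In particular, $t\geqslant m\sqrt n$ and $\ln(2/R)<\ell$.

The space $B:=(A\star C)^\perp$ has dimension at least $t$, and $\psi_b(\chi_{-c}B)=\psi_a(B)=0$. Thus the observation $Z_0:=c$ satisfies $\Phi(Z_0,s)\geqslant\alpha N$ for all $s$. By Corollary \ref{info}, it also satisfies $I(Z_0;b)<\ell$. Put
$$
r:=\lceil L\rceil,\qquad\theta:=\frac1{4r},\qquad s_i:=(1-\theta)^{2i}\,\frac4\alpha\quad(0\leqslant i\leqslant r).
$$
Then $2/\alpha\leqslant s_i\leqslant4/\alpha$ and $(1-\theta)^i\alpha\geqslant\alpha/2\geqslant1/\ell$. We may therefore apply Lemma \ref{step} $r$ times in succession, with $s=s_0,\dots,s_{r-1}$. Since $1/\theta\leqslant8L$, at each step
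$$
J\leqslant\frac{2s_0L}{\theta^2}\leqslant\frac{2^9L^3}{\alpha},\qquad\lambda J\leqslant\frac{2^{14}L^3}{\alpha R\ell}<2^{-8}<e^{-5}.
$$
We arrive at an observation $Z_r$ with
$$
\Phi(Z_r,s_r)\geqslant\alpha N/2,\qquad I(Z_r;b)\leqslant\ell e^{-5r}\leqslant\ell^{-4}.
$$

Let $b'$ be a copy of $b$ independent of $Z_r$. Its law is invariant under translation by $H$. As $s_r\geqslant2/\alpha$, Lemma \ref{mixing} gives
$$
\E\big[\dim U(Z_r)-s_r\psi_{b'}(U(Z_r))\big]\leqslant0
$$
for every map $U(\cdot)$. By Pinsker's inequality, the total variation distance between $(Z_r,b)$ and $(Z_r,b')$ is at most $\ell^{-2}$. Since $0\leqslant\psi\leqslant N$, it follows that $\Phi(Z_r,s_r)\leqslant s_rN\ell^{-2}$. Hence $\alpha/2\leqslant4/(\alpha\ell^2)$, that is, $\alpha<3/\ell$. This is a contradiction.
\end{proof}

\section{Cyclic algebraic geometry codes}\label{curves}

Let $\Gamma$ be a smooth irreducible projective curve of genus $g$ over $K$, with distinct points $P_1,\dots,P_N$. Let $\cL$ be a line bundle on $\Gamma$ with arbitrary trivializations at these points. The {\it AG code} $\cC(\Gamma,\cL)$ is the image of the evaluation map $H^0(\Gamma,\cL)\to K^N$. Its minimum distance is at least the {\it designed distance} $d^*:=N-\deg\cL$ (the Goppa bound). Residue codes are also of this form, with their usual designed distance \cite{TVN}.

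\begin{lemma}[cf.\ \cite{Pellikaan96}]\label{pair}
Suppose that $\cC(\Gamma,\cL)\neq0$ and $t:=\lfloor d^*/2\rfloor\geqslant1$. Then there is $A\subset K^N$ with $d(A^\perp)>t$ and $\dim\big(A\star\cC(\Gamma,\cL)\big)\leqslant N-t$.
\end{lemma}

\begin{proof}
Line bundles without cohomology form a non-empty open subset of the irreducible variety $\mathrm{Pic}^{g-1}(\Gamma)$. Hence there is $\cM$ of degree $g-1+t$ such that $H^1\big(\cM(-\sum_{i\in I}P_i)\big)=0$ for each of the finitely many sets $I$ of size $t$. The code $A:=\cC(\Gamma,\cM)$ maps onto any $t$ coordinates, so $d(A^\perp)>t$.

We have $H^1(\cM)=0$, and $\cL$ has a nonzero section. Thus $H^1(\cL\otimes\cM)=0$, and Riemann--Roch gives $h^0(\cL\otimes\cM)=t+\deg\cL\leqslant N-t$. The product in question lies in $\cC(\Gamma,\cL\otimes\cM)$.
\end{proof}

\begin{theorem}\label{main}
Let $C$ be a $q$-ary cyclic (or abelian) code of rate $R>0$ and length $n$ prime to $q$, with $\ell=\log_qn\geqslant3$. If $C\subset\cC(\Gamma,\cL)$, then
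$$
d^*\leqslant3\varepsilon n=3\cdot2^{22}\,\frac{(\ln\ell)^3}{R\,\ell}\,n.
$$
More generally, if an AG code of length $N=mn$ contains the $m$-fold repetition of $C$, then its designed distance is at most $3\varepsilon N$.
\end{theorem}

\begin{proof}
Lemma \ref{pair} and Theorem \ref{product} give $d^*\leqslant2\varepsilon N+1$, and $\varepsilon N\geqslant1$.
\end{proof}

For comparison, a BCH code of length $n=q^e-1$ and designed distance $d^*$ has dimension at least $n-e(d^*-1)$. It lies in an AG code on $\mathbb P^1$ with the same $d^*$ \cite[Chapters 9, 10]{MS}. So the projective line already gives $d^*\geqslant(1-R)n/\lceil\ell\rceil$ at rate at least $R$. The constant in Theorem \ref{main} does not depend on $q$, and we obtain

\begin{corollary}
A simple-root cyclic code of rate at least $R>0$ that lies in an AG code of designed distance at least $\delta n>0$ has length $n\leqslant q^{c}$, where $c$ depends only on $R$ and $\delta$.
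\end{corollary}

Now let $C$ lie in the evaluation code of a line bundle $\cL$ at $n$ points of a projective variety of any dimension. Let $\Gamma$ be an irreducible curve on it with at least $m$ branches at each of these points. Counting zeros on $\Gamma$ gives the estimate $d(C)\geqslant n-(\cL\cdot\Gamma)/m$ (see \cite{Hansen} for related estimates). Theorem \ref{main} applied to the normalization of $\Gamma$ yields

\begin{corollary}
For every such curve, $n-(\cL\cdot\Gamma)/m\leqslant3\varepsilon n$.
\end{corollary}

A {\it $t$-error-correcting pair} for $C$ \cite{Pellikaan92} consists of codes $A_1,A_2$ over a finite extension of $\F_q$. Its defining conditions include $A_1\star A_2\perp C$, $\dim A_1>t$ and $d(A_2^\perp)>t$. Such pairs underlie the standard algebraic decoders of cyclic and AG codes. Squares of cyclic codes are studied by Cascudo \cite{Cascudo} in view of cryptographic applications.

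\begin{corollary}\label{ecp}
Let $C$ be as in Theorem {\rm\ref{main}}.
\begin{enumerate}
\item If $C$ has a $t$-error-correcting pair, then $t\leqslant\varepsilon n$.
\item Every linear code $C'\subset K^n$ of dimension greater than $\varepsilon n$ satisfies $d(C\star C')\leqslant\varepsilon n+1$. In particular, $d(C\star C)\leqslant\varepsilon n+1$ if $R>\varepsilon$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first statement, apply Theorem \ref{product} to $A=A_2$. For the second, apply it to $A=(C\star C')^\perp$ and $t=\min\big(\dim C',\,d(C\star C')-1\big)$, noting that $A\star C\perp C'$.
\end{proof}

\begin{remark}
For fixed $q$ and $R$, the bound $d^*=O\big(n(\log\log n)^3/\log n\big)$ also holds for repeated-root cyclic codes.
\end{remark}

\begin{proof}
Let $p$ be the characteristic and write $n=p^en'$ with $p\nmid n'$. Let $\prod\phi_i^{k_i}$ be the check polynomial, with distinct irreducible $\phi_i$ and $k_i\geqslant1$. The subcode with check polynomial $\prod\phi_i$ is the $p^e$-fold repetition of a cyclic code of length $n'$ and rate at least $R$. If $n'\geqslant\sqrt n$, we apply Theorem \ref{main} to it.

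Otherwise choose $i$ with $k_i\geqslant Rp^e$, and let $Q$ be the largest power of $p$ not exceeding $k_i$. The codeword $(x^n-1)/\phi_i^{Q}$ is a polynomial in $x^Q$. Hence $d^*\leqslant d(C)\leqslant n/Q\leqslant p\sqrt n/R$.
\end{proof}

\section{Codes associated with products of non-split tori}\label{tori}

In this section $G$ and $\Lambda$ are identified with $\Z/n$. For $S'\subset\Z/n$, let $\tau(S')$ be the largest length of a sequence of pairs $(a_i,b_i)$ such that
$$
a_i+b_i\in S',\qquad a_i+b_j\notin S'\quad\text{for }i>j.
$$
The weight of a word $\sum f_a\chi_a$ equals the rank of the matrix $(f_{a+b})$. It is therefore at least $\tau(\{a:f_a\neq0\})$. This gives the {\it shift bound} of van Lint and Wilson \cite{vLW}:
$$
d(C)\geqslant d_{\rm sh}(C):=\min\{\tau(S'):\ \emptyset\neq S'\subset S,\ qS'=S'\}.
$$

Berlekamp and Justesen \cite{BJ} obtained binary cyclic codes of rate below $1/2$ and distance at least of order $n/\sqrt{\log n}$ by concatenation, assuming a conjecture of Artin type. The next theorem has a weaker exponent, and we make no claim that it is the best one. Its purpose is to give an unconditional comparison with Theorem \ref{main} at every rate. It combines the concatenated structure of cyclic codes \cite{BJ,Jensen} with the idea of hyperbolic codes \cite{SH}.

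\begin{theorem}\label{construction}
For every $q$ and $R<1$ there are explicit $q$-ary cyclic codes of unbounded length $n$ and rate at least $R$ with $d_{\rm sh}\geqslant n/\ell^{0.98}$.
\end{theorem}

\begin{proof}
Put $Q_j:=q^{32^j}$ and $n_j:=(Q_{j-1}^{16}+1)/\gcd(2,q-1)$ for $j\geqslant1$. Thus $n_j$ is the odd part of the number of $\F_q$-points of the cyclotomic torus $T_{32^j}$. Modulo any divisor $d>1$ of $n_j$, the order of $q$ is exactly $32^j$. In particular, the $n_j$ are pairwise coprime.

Fix $i$ with $\prod_{j\geqslant i}(1-1/n_j)>R$. For large $r$ let $n:=n_i\cdots n_r$, and write elements of $\Z/n$ as $a=(a_i,\dots,a_r)$ with $a_j\in\Z/n_j$. Let $\Lambda^\circ$ be the set of those $a$ with all $a_j\neq0$.

For $a\in\Lambda^\circ$ and $j>i$, call an exponent $v$ {\it admissible} if $q^va_{j-1}$ is the least residue in its $q$-cyclotomic coset. Such $v$ form one class modulo $32^{j-1}$. For $j=i$, all $v$ are admissible. Define
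$$
w_j(a):=\min_{v\text{ admissible}}|q^va_j|,\qquad\xi_j(a):=\ln\frac{n_j}{2w_j(a)},
$$
where $|\cdot|$ is the distance to the nearest multiple of $n_j$. These functions are invariant under $a\mapsto qa$. Hence
$$
S:=\Big\{a\in\Lambda^\circ:\ \sum_j\xi_j(a)\leqslant3.39\,r\Big\}
$$
is the spectrum of a $q$-ary cyclic code.

First we estimate the rate. Let $a$ be uniform in $\Lambda^\circ$. For $j>i$, conditionally on the preceding coordinates, $w_j$ is distributed as $\min_{0\leqslant k<16}|Q_{j-1}^kx|$ with $x$ uniform in $(\Z/n_j)\setminus\{0\}$. So the $\xi_j\geqslant0$ are independent, and $\Pr(\xi_j\geqslant z)\leqslant17e^{-z}$ for $j>i$.

For a fixed nonzero integer vector $(c_0,\dots,c_{15})$ and large $j$, the integer $\sum c_kQ_{j-1}^k$ is nonzero and of absolute value less than $n_j$. By Weyl's criterion, the vector $(Q_{j-1}^kx/n_j)_{k<16}$ becomes equidistributed in $(\mathbb R/\Z)^{16}$. Thus $\xi_j$ converges in law to the maximum of $16$ independent standard exponential variables. The uniform tail bound shows that the variances are bounded and that
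$$
\E\xi_j\to1+\tfrac12+\dots+\tfrac1{16}=3.3807\ldots
$$
By Chebyshev's inequality $|S|/|\Lambda^\circ|\to1$, so the rate exceeds $R$ for large $r$.

Next let $\emptyset\neq S'\subset S$. Choose $a^*\in S'$ one coordinate at a time: $a_j^*$ minimizes $w_j$ among the elements of $S'$ whose preceding coordinates are those already chosen. Write $w_j:=w_j(a^*)$ and $a_j^*=w_j\omega_j$, where $\omega_j=\pm q^{-v}$ with $v$ admissible. For integer tuples $s=(s_j)$ with $0\leqslant s_j<2w_j$, ordered lexicographically, put
$$
b(s):=(s_j\omega_j)_j,\qquad a(s):=a^*-b(s).
$$
Then $a(s)+b(s)=a^*\in S'$. Suppose that $s>s'$ and that they first differ at $j$. The element $a(s)+b(s')$ agrees with $a^*$ before $j$, and its $j$-th coordinate is $z\omega_j$ with $-w_j<z<w_j$. Either it lies outside $\Lambda^\circ$, or its value of $w_j(\cdot)$ is smaller than that of $a^*$. In both cases it is not in $S'$. Therefore
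$$
\tau(S')\geqslant\prod_j2w_j\geqslant ne^{-3.39r}.
$$
It remains to note that $\ell\geqslant32^r/2-1$ and $3.39/\ln32<0.979$.
\end{proof}

By Theorem \ref{main}, the distance of these codes exceeds the designed distance of every AG code on a curve that contains a cyclic code of the same length and rate, by a factor $\ell^{0.02-o(1)}$. However, shifting cannot give a linear distance either. The proof is a density increment argument in the manner of Roth.

\begin{theorem}\label{ceiling}
Let $C$ be a simple-root cyclic code of rate at least $R>0$. If $\ell$ is large enough in terms of $R$, then
$$
d_{\rm sh}(C)\leqslant15\ln(2/R)\,\frac{\ln\ln\ell}{\ln\ell}\,n.
$$
\end{theorem}

\begin{proof}
Put $\eta:=7\ln(2/R)\ln\ln\ell/\ln\ell$, which we may assume to be less than $1$, and $\kappa:=1/(\eta^2R)$. Consider a coset $c+H$ in which $S$ has density $\rho\geqslant R$, together with a power $Q$ of $q$ that preserves the coset. We start with $\Z/n$ and $Q=q$. For a complex character $\gamma$ of $\Z/n$ put
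$$
F(\gamma):=\frac1{|H|}\sum_{a\in S\cap(c+H)}\gamma(a).
$$
Then $F(\gamma^Q)=F(\gamma)$, and $|F(\gamma)|$ depends only on $\gamma|_H$. Call the coset {\it uniform} if $|F(\gamma)|\leqslant\eta\rho$ whenever $\gamma|_H\neq1$.

Suppose that some $\gamma$ violates this condition. By Parseval's identity, the orbit of $\gamma|_H$ under raising to the power $Q$ has size $k\leqslant\kappa$. The character $\gamma^{Q^k-1}$ is constant on $c+H$, and this constant is $1$ because $F(\gamma^{Q^k})=F(\gamma)\neq0$. Thus $Q^k$ preserves each level set of $\gamma$ in $c+H$. These level sets are cosets of a subgroup of index less than $Q^k$ in $H$. The densities of $S$ in them deviate from $\rho$ by more than $\eta\rho$ on average, so one of them is at least $(1+\eta/2)\rho$. We pass to that coset and replace $Q$ by $Q^k$.

After $r\leqslant3\ln(1/R)/\eta$ steps we reach a uniform coset $c+H$. The index $M$ of $H$ satisfies $\log_qM\leqslant r\kappa^r\leqslant\ell^{6/7+o(1)}$, so $M\leqslant\sqrt n$. Let $S':=S\cap\bigcup_vq^v(c+H)$. This set is non-empty and $q$-invariant. Every coset of $H$ that meets it is uniform, and $S'$ coincides with $S$ there.

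Take a sequence $(a_i,b_i)$ of length $\tau(S')$ as in the definition. The $a_i$ are distinct, and so are the $b_i$. Put
$$
A_i:=\{a_j:\ j>i,\ a_j\in a_i+H\},\qquad B_i:=\{b_j:\ j\leqslant i,\ b_j\in b_i+H\},
$$
and let $\alpha,\beta$ be their densities in the corresponding cosets. The set $A_i+B_i$ avoids $S'$ and lies in the uniform coset $a_i+b_i+H$. Fourier expansion of the number of sums lying in $S'$, together with the Cauchy--Schwarz inequality, gives $\rho\alpha\beta\leqslant\eta\rho\sqrt{\alpha\beta}$. Hence $\min(\alpha,\beta)\leqslant\eta$.

Each coset of $H$ contains at most $\eta|H|+1$ elements $a_i$ with $|A_i|\leqslant\eta|H|$, and at most $\eta|H|$ elements $b_i$ with $|B_i|\leqslant\eta|H|$. Therefore $\tau(S')\leqslant2\eta n+M$, which proves the theorem.
\end{proof}

Table \ref{summary} collects the results, up to constant factors depending on the rate.

\begin{table}[h]
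\centering
\begin{tabular}{l|c|c|l}
quantity divided by $n$ & attained & upper bound & reference\\ \hline\hline
designed distance on a curve & $1/\ell$ (BCH) & $(\ln\ell)^3/\ell$ & Theorem \ref{main}\\ \hline
radius of an error-correcting pair & $1/\ell$ (BCH) & $(\ln\ell)^3/\ell$ & Corollary \ref{ecp}\\ \hline
shift bound & $\ell^{-0.98}$ & $\ln\ln\ell/\ln\ell$ & Theorems \ref{construction}, \ref{ceiling}
\end{tabular}
\caption{Cyclic codes of fixed rate $0<R<1$, where $\ell=\log_qn\to\infty$}
\label{summary}
\end{table}

The factor $(\ln\ell)^3$ is absent from Theorem \ref{contraction} and appears only when Lemma \ref{step} is iterated. This suggests

\begin{conjecture}
Under the hypotheses of Theorem {\rm\ref{main}}, $d^*=O\big(n/(R\ell)\big)$.
\end{conjecture}

\begin{remark}
If asymptotically good cyclic codes over a fixed field exist, then their linear distance cannot be derived from the Goppa bound, from an error-correcting pair, or from the shift bound.
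\end{remark}

\begin{thebibliography}{99}

\bibitem{Berlekamp} E.~R. Berlekamp, Long primitive binary BCH codes have distance $d\sim2n\ln R^{-1}/\log n$, {\it IEEE Trans. Inform. Theory} 18 (1972).

\bibitem{BJ} E.~R. Berlekamp, J. Justesen, Some long cyclic linear binary codes are not so bad, {\it IEEE Trans. Inform. Theory} 20 (1974).

\bibitem{BE} O. Bousquet, A. Elisseeff, Stability and generalization, {\it J. Mach. Learn. Res.} 2 (2002).

\bibitem{CCPT} G. Caba\~na, M. Chara, R.~A. Podest\'a, R. Toledano, On cyclic algebraic-geometry codes, arXiv:2106.08884.

\bibitem{Cascudo} I. Cascudo, On squares of cyclic codes, arXiv:1703.01267.

\bibitem{Chang} M.-C. Chang, A polynomial bound in Freiman's theorem, {\it Duke Math. J.} 113 (2002).

\bibitem{CPT} M. Chara, R.~A. Podest\'a, R. Toledano, Asymptotically good 4-quasi transitive algebraic geometry codes over prime fields, arXiv:1603.03398.

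\bibitem{CS} E. Croot, O. Sisask, A probabilistic technique for finding almost-periods of convolutions, {\it Geom. Funct. Anal.} 20 (2010).

\bibitem{FPS} G. Frey, M. Perret, H. Stichtenoth, On the different of abelian extensions of global fields, in {\it Coding Theory and Algebraic Geometry}, Lecture Notes in Math. 1518, Springer, 1992.

\bibitem{Hansen} S.~H. Hansen, Error-correcting codes from higher-dimensional varieties, {\it Finite Fields Appl.} 7 (2001).

\bibitem{IMR} R. Impagliazzo, C. Moore, A. Russell, An entropic proof of Chang's inequality, arXiv:1205.0263.

\bibitem{Jensen} J.~M. Jensen, The concatenated structure of cyclic and abelian codes, {\it IEEE Trans. Inform. Theory} 31 (1985).

\bibitem{Koshelev19} D. Koshelev, Non-split toric codes, {\it Probl. Inf. Transm.} 55 (2019).

\bibitem{Koshelev20} D. Koshelev, Non-split toric BCH codes on singular del Pezzo surfaces, arXiv:2003.09828.

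\bibitem{vLW} J.~H. van Lint, R.~M. Wilson, On the minimum distance of cyclic codes, {\it IEEE Trans. Inform. Theory} 32 (1986).

\bibitem{MS} F.~J. MacWilliams, N.~J.~A. Sloane, {\it The Theory of Error-Correcting Codes}, North-Holland, 1977.

\bibitem{Pellikaan92} R. Pellikaan, On decoding by error location and dependent sets of error positions, {\it Discrete Math.} 106/107 (1992).

\bibitem{Pellikaan96} R. Pellikaan, On the existence of error-correcting pairs, {\it J. Statist. Plann. Inference} 51 (1996).

\bibitem{PSW} R. Pellikaan, B.-Z. Shen, G.~J.~M. van Wee, Which linear codes are algebraic-geometric?, {\it IEEE Trans. Inform. Theory} 37 (1991).

\bibitem{SH} K. Saints, C. Heegard, On hyperbolic cascaded Reed--Solomon codes, in {\it AAECC-10}, Lecture Notes in Comput. Sci. 673, Springer, 1993.

\bibitem{Topkis} D.~M. Topkis, Minimizing a submodular function on a lattice, {\it Oper. Res.} 26 (1978).

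\bibitem{TVN} M. Tsfasman, S. Vl\u{a}du\c{t}, D. Nogin, {\it Algebraic Geometric Codes: Basic Notions}, Amer. Math. Soc., 2007.

\end{thebibliography}

\end{document}
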